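\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{tw*}{Theorem}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lemma}[tw]{Lemma}
\newtheorem{pro}[tw]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[tw]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[tw]{Remark}
\newtheorem{ex}[tw]{Example}

\newcommand{\Hilb}[1]{\operatorname{Hilb}_{#1}}
\newcommand{\Perm}{\mathrm{S}}
\newcommand{\KTh}{\mathrm{K}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}

\title[A short proof of Boissi\`ere's formula]{A short proof of Boissi\`ere's formula in the K-theory of the Hilbert scheme of points in the plane}
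\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The McKay correspondence identifies the K-theory of the Hilbert scheme of $n$ points in the plane with the symmetric functions of degree $n$. Boissi\`ere conjectured, and Koncki and Zielenkiewicz proved, that the Adams powers of the tautological bundle act on this space by explicit differential operators. We give a short proof which uses neither Macdonald polynomials nor localisation. After restriction to the subschemes of a union of $n$ parallel lines, the statement becomes Taylor's formula. The same restriction yields the structure constants of the tensor product.
\end{abstract}

\maketitle

\section{Introduction}

The Hilbert scheme $\Hilb{n}$ of $n$ points in the complex plane resolves the singularities of $\CC^{2n}/\Perm_n$. By the work of Haiman \cite{Haiman} and of Bridgeland, King and Reid \cite{BKR}, this resolution satisfies the McKay correspondence. In rational K-theory the correspondence is a linear isomorphism
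$$\Theta\colon\Lambda^n\longrightarrow\KTh(\Hilb{n})\,,$$
whose source consists of the symmetric functions of degree $n$. Its target is a ring, and this raises two problems.
\begin{enumerate}[A)]
\item Given a class $F\in\KTh(\Hilb{n})$, write down the operator $\E_F=\Theta^{-1}\circ(F\otimes-)\circ\Theta$.
\item Compute the structure constants of the product which $\Theta$ transports to $\Lambda^n$.
\end{enumerate}

The Adams powers $\psi^kB_n$ of the tautological bundle generate the ring $\KTh(\Hilb{n})$, see \cite{MN}, so they are the essential case of problem A). The analogous problems in cohomology were settled by Lehn \cite{Lehn} and by Lehn and Sorger \cite{LS}. In K-theory, Boissi\`ere \cite{Boissiere} treated the case $k=1$ and conjectured the general answer. Koncki and Zielenkiewicz \cite{KZ} proved his conjecture and also solved problem B).

\begin{tw*}[{\cite[Conjecture 8.1]{Boissiere}, \cite[Section 5.3]{KZ}}]
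For $k\neq0$ we have
$$\E_{\psi^kB_n}=k^{-1}\cdot\operatorname{Coeff}\Bigg(t^0;\ \sum_{r\ge1}rp_rt^r\cdot\exp\bigg(k\sum_{r\ge1}\frac{\partial}{\partial p_r}t^{-r}\bigg)\Bigg)\,.$$
\end{tw*}

The proof in \cite{KZ}, which is the only earlier one known to us, goes through Macdonald polynomials. It starts from \cite[Theorem 4.1]{Boissiere}. That theorem combines Bott's fixed point formula, Haiman's identification of the fibres of the Procesi bundle with Macdonald polynomials, and the orthogonality of these polynomials. Their specialisation at $t=1$ then shows that the adjoint of $\E_{\psi^kB_n}$ is a derivation. This derivation is computed for $k=1$ from the Macdonald eigenoperator, the general case is deduced from the case $k=1$, and the result is dualised.

The proof given here needs none of these steps. Its only deep input is the theorem by which $\Theta$ is defined, Theorem \ref{tw:McKay} below. We restrict vector bundles to the subschemes lying on $n$ parallel lines and take Hilbert series. The variable $q$ records the weight of a torus scaling the lines, and $u_i$ counts the points on the $i$-th line. Counting monomials shows that the series of $\Theta(f)$ is obtained from $f$ by the substitution
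$$p_r\longmapsto\frac{u_1^r+\dots+u_n^r}{q^r-1}\,.$$
Multiplication by $\psi^kB_n$ becomes the sum of the difference quotients for the shifts $u_i\mapsto q^ku_i$. Each shift translates the power sums, so Taylor's formula expands it. This is the origin of the exponential in the theorem, and it remains to put $q=1$.

Several ideas come from earlier work. The choice of a torus acting on only one coordinate is due to Koncki and Zielenkiewicz, and the substitution above is the one which sends their eigenbasis \cite[Section 7]{KZ} to the monomial symmetric functions. Subschemes supported on a curve were related to monomial symmetric functions, in cohomology, by Grojnowski \cite{Groj} and Nakajima \cite[Chapter 9]{Nak}. The fibres of the Procesi bundle at subschemes of a smooth curve are well understood, see \cite{Haiman} and, for a recent application, \cite{MZ}. Krug \cite{Krug} treats the quotient $C^n\to C^n/\Perm_n$ of a power of a curve as an analogue of the McKay correspondence. Finally, rewriting $q$-shifts in terms of power sums is a standard device, see e.g.\ \cite{AMOS}. Our contribution is to combine these ideas into a direct computation of $\E_{\psi^kB_n}$.

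Sections \ref{s:K}--\ref{s:McKay} fix the notation and end with the statement of the main result, Theorem~\ref{tw:main}. It is proved in Section \ref{s:lines}. In Section \ref{s:mult}, which that proof does not use, we recover the solution of problem B).

\section{K-theory}\label{s:K}

All K-groups have rational coefficients. We refer to \cite[Chapter 5]{CG} for the equivariant theory. Let $\TT=\CC^*$ and let $q$ be a generator of its group of characters. For a smooth $\TT$-variety $X$, the ring $\KTh_\TT(X)$ is a $\QQ[q^{\pm1}]$-algebra. Forgetting the action gives a ring homomorphism $\KTh_\TT(X)\to\KTh(X)$ which sends $q$ to $1$.

The Adams operations $\psi^k$, $k\in\ZZ$, are ring endomorphisms which send a line bundle $L$ to $L^{\otimes k}$. They commute with pullbacks and with forgetting the action. The operation $\psi^0$ sends a bundle to its rank.

\section{Combinatorics}\label{s:comb}

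Let $\Lambda=\QQ[p_1,p_2,\dots]$ be the ring of symmetric functions, where the power sum $p_r$ has degree $r$. Its part of degree $n$ is $\Lambda^n$. For a partition $\lambda$ we write $l(\lambda)$ for the number of parts, $s(\lambda)$ for their sum, and $a_r(\lambda)$ for the number of parts equal to $r$. We put
$$a(\lambda)!=\prod_{r\ge1}a_r(\lambda)!\,,\qquad p_\lambda=\prod_{j=1}^{l(\lambda)}p_{\lambda_j}\,,\qquad\partial_\lambda=\prod_{j=1}^{l(\lambda)}\frac{\partial}{\partial p_{\lambda_j}}\,.$$
In this notation Taylor's formula for a polynomial $f\in\Lambda$ reads
\begin{equation}\label{w:Taylor}
f(p_1+\varepsilon_1,p_2+\varepsilon_2,\dots)-f(p_1,p_2,\dots)=\sum_{\lambda\ne\emptyset}\frac{\varepsilon_{\lambda_1}\cdots\varepsilon_{\lambda_{l(\lambda)}}}{a(\lambda)!}\,\partial_\lambda f\,.
\end{equation}

The Frobenius characteristic identifies the rational Grothendieck group of representations of $\Perm_n$ with $\Lambda^n$, see \cite[Section I.7]{Macdonald}. If $\lambda(\sigma)$ denotes the cycle type of $\sigma$, it is given by
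$$\Fr(V)=\frac1{n!}\sum_{\sigma\in\Perm_n}\tr(\sigma|V)\,p_{\lambda(\sigma)}\,.$$

\section{Hilbert scheme}\label{s:Hilb}

Fix $n\ge1$. The Hilbert scheme $\Hilb{n}$ is the smooth variety of subschemes $Z\subset\CC^2$ of length $n$. The \emph{tautological bundle} $B_n$ has fibre $\Gamma(Z,\OO_Z)$ at $Z$.

The \emph{isospectral Hilbert scheme} $X_n\subset\Hilb{n}\times(\CC^2)^n$ is the reduced closed subscheme of all $(Z,c_1,\dots,c_n)$ such that $c_1+\dots+c_n$ is the cycle of $Z$. Denote its projections by
$$\eta\colon X_n\to\Hilb{n}\,,\qquad\rho\colon X_n\to\CC^{2n}\,.$$
The map $\eta$ is finite, and $P=\eta_*\OO_{X_n}$ is called the \emph{Procesi bundle}. The group $\Perm_n$ acts on it by permuting the points $c_i$.

Let $\TT$ act on the plane so that the coordinate function $x$ has weight $q$ and the coordinate function $y$ is invariant. All the objects above are $\TT$-equivariant.

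\section{McKay correspondence}\label{s:McKay}

\subsection{Additive correspondence}

\begin{tw}[{\cite{Haiman,BKR}, see also \cite{Haiman2}}]\label{tw:McKay}
The sheaf $P$ is locally free of rank $n!$, and the functor
$$\Phi=R\rho_*\circ\eta^*=R\Gamma(P\otimes-)\colon D^b(\Hilb{n})\longrightarrow D^b_{\Perm_n}(\CC^{2n})$$
is an equivalence of bounded derived categories of coherent sheaves.
\end{tw}

By the Thom isomorphism \cite[Theorem 5.4.17]{CG}, the rule $\Fr(V)\mapsto[V\otimes\OO_{\CC^{2n}}]$ gives identifications
\begin{equation}\label{w:Thom}
\Lambda^n\simeq\KTh_{\Perm_n}(\CC^{2n})\,,\qquad\Lambda^n[q^{\pm1}]\simeq\KTh_{\TT\times\Perm_n}(\CC^{2n})\,.
\end{equation}

\begin{df}
The isomorphism $\Theta\colon\Lambda^n\to\KTh(\Hilb{n})$ is the first identification in \eqref{w:Thom} followed by $\Phi^{-1}$.
\end{df}

The next statement is standard, see \cite[Sections 3.2 and 3.3]{Boissiere}. We recall why it follows formally from Theorem \ref{tw:McKay}.

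\begin{pro}\label{pro:Theta}
The formula $\Theta_q(\Fr(V))=[\Hom_{\Perm_n}(V,P)^\vee]$ defines an isomorphism of $\QQ[q^{\pm1}]$-modules
$$\Theta_q\colon\Lambda^n[q^{\pm1}]\longrightarrow\KTh_\TT(\Hilb{n})\,.$$
Forgetting the action sends $\Theta_q(g)$ to $\Theta(g|_{q=1})$.
\end{pro}

\begin{proof}
Regard $\Perm_n$-equivariant sheaves on $\CC^{2n}$ as modules over $A=\OO(\CC^{2n})\rtimes\Perm_n$, an algebra of finite global dimension. The functor $\Phi=R\Hom(P^\vee,-)$ has the left adjoint $\Psi=P^\vee\otimes^L_A-$, and
$$\Psi(V\otimes\OO_{\CC^{2n}})=P^\vee\otimes_{\CC[\Perm_n]}V=\Hom_{\Perm_n}(V,P)^\vee\,.$$
Since $\Phi$ is an equivalence, the unit and the counit are isomorphisms and $\Psi=\Phi^{-1}$. The torus acts compatibly on $A$ and $P$, so the same functors form an adjoint pair on $\TT$-equivariant complexes. The unit and the counit are still isomorphisms, because a quasi-isomorphism is detected after forgetting the action. Now pass to K-groups and apply \eqref{w:Thom}.
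\end{proof}

\subsection{The main result}
Expanding the exponential turns the formula from the introduction into the following one, which also makes sense for $k=0$, with $0^0=1$.

\begin{tw}\label{tw:main}
For every integer $k$ and every $n\ge1$, there is an equality of operators on $\Lambda^n$
$$\E_{\psi^kB_n}=\sum_{\lambda\ne\emptyset}\frac{k^{l(\lambda)-1}s(\lambda)}{a(\lambda)!}\,p_{s(\lambda)}\partial_\lambda\,.$$
\end{tw}

\begin{ex}
For $n=2$ we have $P=B_2=\OO\oplus L$, where $\Perm_2$ acts on $L$ by the sign. The class $\varepsilon=1-L^{-1}$ has square zero, because $\Hilb{2}$ is a vector bundle over $\mathbb{P}^1$. Thus
$$\Theta(p_1^2)=2-\varepsilon\,,\qquad\Theta(p_2)=\varepsilon\,,\qquad\psi^kB_2=2+k\varepsilon\,.$$
It follows that $\E_{\psi^kB_2}$ sends $p_1^2$ to $2p_1^2+2kp_2$ and $p_2$ to $2p_2$. This agrees with the operator $p_1\partial_{(1)}+2p_2\partial_{(2)}+kp_2\partial_{(1,1)}$ given by the theorem.
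\end{ex}

\section{Restriction to a union of lines}\label{s:lines}

Consider the $\TT$-invariant curve $C=\CC\times\{1,\dots,n\}\subset\CC^2$. Let $Y\subset\Hilb{n}$ be the Hilbert scheme of $n$ points on $C$. A finite subscheme of a line is given by a monic polynomial in $x$. Hence $Y$ is the disjoint union of the affine spaces
$$Y_\alpha=\{(g_1,\dots,g_n)\mid g_i\in\CC[x]\text{ is monic of degree }\alpha_i\}\,,$$
where $\alpha\in\ZZ_{\ge0}^n$ and $\alpha_1+\dots+\alpha_n=n$. The coordinates on $Y_\alpha$ are the non-leading coefficients of the polynomials $g_i$. Those of $g_i$ have weights $q,q^2,\dots,q^{\alpha_i}$.

Let $\pi\colon C^n\to Y$ send $(c_1,\dots,c_n)$ to the divisor $c_1+\dots+c_n$. The sheaf $\pi_*\OO_{C^n}$ is locally free of rank $n!$. Indeed, $\pi^{-1}(Y_\alpha)$ consists of $n!/\prod_i\alpha_i!$ copies of $\CC^n$, and a polynomial ring in $m$ variables is free of rank $m!$ over the symmetric polynomials.

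\begin{lemma}\label{lem:restriction}
\begin{enumerate}
\item There is a $\TT\times\Perm_n$-equivariant isomorphism $P|_Y\simeq\pi_*\OO_{C^n}$.
\item In $\KTh_\TT(Y_\alpha)$ we have $B_n|_{Y_\alpha}=\sum_{i=1}^n\sum_{j=0}^{\alpha_i-1}q^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $c\mapsto(\pi(c),c)$ is a closed embedding of $C^n$ in $Y\times\CC^{2n}$. It sends every point into $X_n$ and its source is reduced, so it embeds $C^n$ in the scheme $\eta^{-1}(Y)$. As $\eta$ is finite, restriction of functions gives an equivariant surjection $P|_Y\to\pi_*\OO_{C^n}$. Both sheaves are locally free of rank $n!$, which proves (1).

The fibre of $B_n$ at $(g_1,\dots,g_n)$ is $\bigoplus_i\CC[x]/(g_i)$. The monomials $x^j$ with $0\le j<\alpha_i$, placed in the $i$-th summand, form a basis at every point of $Y_\alpha$. This proves (2).
\end{proof}

\begin{df}
For a $\TT$-equivariant vector bundle $F$ on $\Hilb{n}$, let $\Gamma(Y_\alpha,F^\vee)_j$ be the space of sections of $F^\vee|_{Y_\alpha}$ of weight $q^j$. Put
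$$\chi_\alpha(F)=\sum_{j\in\ZZ}\dim\Gamma(Y_\alpha,F^\vee)_j\cdot q^{-j-n}\,,\qquad\chi(F)=\sum_\alpha\chi_\alpha(F)\,u^\alpha\,,$$
where $u_1,\dots,u_n$ are variables and $u^\alpha=u_1^{\alpha_1}\cdots u_n^{\alpha_n}$.
\end{df}

Since $Y_\alpha$ is an affine space whose coordinates have positive weights, the series $\chi_\alpha(F)$ is a well-defined element of $\QQ((q^{-1}))$ and is additive in exact sequences. Moreover $\chi_\alpha(qF)=q\chi_\alpha(F)$. Thus $\chi_\alpha$ is the restriction $\KTh_\TT(\Hilb{n})\to\KTh_\TT(Y_\alpha)$ followed by a $\QQ[q^{\pm1}]$-linear map. We regard $\QQ(q)$ as a subfield of $\QQ((q^{-1}))$.

\begin{df}
Let $f\mapsto\widehat f$ be the homomorphism of $\QQ(q)$-algebras from $\Lambda\otimes\QQ(q)$ to $\QQ(q)[u_1,\dots,u_n]$ determined by
$$\widehat{p_r}=\frac{u_1^r+\dots+u_n^r}{q^r-1}\,.$$
\end{df}

This map is injective in degree $n$, because the first $n$ power sums in $n$ variables are algebraically independent.

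\begin{pro}\label{pro:chi}
\begin{enumerate}
\item For $f\in\Lambda^n[q^{\pm1}]$ we have $\chi(\Theta_q(f))=\widehat f$.
\item Let $k\ne0$ and let $\tau_i$ be the substitution $u_i\mapsto q^ku_i$. For $F\in\KTh_\TT(\Hilb{n})$ we have
$$\chi(\psi^kB_n\otimes F)=\sum_{i=1}^n\frac{\tau_i-1}{q^k-1}\,\chi(F)\,.$$
\end{enumerate}
\end{pro}

\begin{proof}
(1) By linearity we may take $f=\Fr(V)$. Then $\Theta_q(f)$ is the class of the bundle $F=\Hom_{\Perm_n}(V,P)^\vee$, and Lemma \ref{lem:restriction} (1) gives
$$\Gamma(Y,F^\vee)=\Hom_{\Perm_n}\big(V,\OO(C)^{\otimes n}\big)\,.$$
The space $\OO(C)$ has the basis $e_{ij}$, $1\le i\le n$, $j\ge0$, where $e_{ij}$ equals $x^j$ on the $i$-th line and vanishes on the other lines. Label $e_{ij}$ by $u_iq^{-j-1}$, and label a tensor product of $n$ basis vectors by the product of their labels. The tensors with label $u^\alpha q^{-j-n}$ then form a basis of the functions of weight $q^j$ on $\pi^{-1}(Y_\alpha)$. So the labels record exactly the grading used in the definition of $\chi$.

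An element $\sigma\in\Perm_n$ permutes the basis tensors and fixes those which are constant along each of its cycles. In the sum of the labels of the fixed tensors, a cycle of length $r$ contributes the factor
$$\sum_{i=1}^n\sum_{j\ge0}(u_iq^{-j-1})^r=\widehat{p_r}\,.$$
Hence the graded trace of $\sigma$ on $\OO(C)^{\otimes n}$ is $\widehat{p_{\lambda(\sigma)}}$. The character formula for multiplicities gives
$$\chi(F)=\frac1{n!}\sum_{\sigma\in\Perm_n}\tr(\sigma^{-1}|V)\,\widehat{p_{\lambda(\sigma)}}=\widehat f\,,$$
since $\sigma^{-1}$ is conjugate to $\sigma$.

(2) By Lemma \ref{lem:restriction} (2), the class $\psi^kB_n$ restricts on $Y_\alpha$ to the scalar
$$\sum_{i=1}^n\sum_{j=0}^{\alpha_i-1}q^{kj}=\sum_{i=1}^n\frac{q^{k\alpha_i}-1}{q^k-1}\,.$$
Tensoring with $\psi^kB_n$ therefore multiplies $\chi_\alpha$ by this scalar. The claim follows from $\tau_iu^\alpha=q^{k\alpha_i}u^\alpha$.
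\end{proof}

\begin{proof}[Proof of Theorem \ref{tw:main}]
For $k=0$ the theorem says that $\sum_rrp_r\,\partial/\partial p_r$ acts on $\Lambda^n$ as multiplication by $n$, which is Euler's identity.

Let $k\ne0$ and $f\in\Lambda^n$. By Proposition \ref{pro:Theta} there is $g\in\Lambda^n[q^{\pm1}]$ such that $\Theta_q(g)=\psi^kB_n\otimes\Theta_q(f)$, and then $\E_{\psi^kB_n}(f)=g|_{q=1}$. Proposition \ref{pro:chi} gives
$$\widehat g=\frac1{q^k-1}\sum_{i=1}^n\big(\tau_i\widehat f-\widehat f\,\big)\,.$$
The ring homomorphism $\tau_i$ translates the elements $\widehat{p_r}$:
$$\tau_i\widehat{p_r}=\widehat{p_r}+\gamma_ru_i^r\,,\qquad\text{where }\gamma_r=\frac{q^{kr}-1}{q^r-1}\,.$$
Writing $\gamma_\lambda=\prod_j\gamma_{\lambda_j}$, we obtain from Taylor's formula \eqref{w:Taylor}
$$\tau_i\widehat f-\widehat f=\sum_{\lambda\ne\emptyset}\frac{\gamma_\lambda}{a(\lambda)!}\,u_i^{s(\lambda)}\,\widehat{\partial_\lambda f}\,.$$
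Sum over $i$ and use $\sum_iu_i^s=(q^s-1)\widehat{p_s}$. As $f\mapsto\widehat f$ is injective in degree $n$, it follows that
\begin{equation}\label{w:q}
g=\sum_{\lambda\ne\emptyset}\frac{\gamma_\lambda}{a(\lambda)!}\cdot\frac{q^{s(\lambda)}-1}{q^k-1}\cdot p_{s(\lambda)}\partial_\lambda f\,.
\end{equation}
The sum is finite. At $q=1$ the factor $\gamma_\lambda$ takes the value $k^{l(\lambda)}$ and the second fraction takes the value $s(\lambda)/k$. This gives the theorem.
\end{proof}

\begin{rem}
Equation \eqref{w:q} is the $\TT$-equivariant form of Theorem \ref{tw:main}. After the sign change $p_r\mapsto-p_r$, it is the formula stated at the end of \cite[Section 6]{KZ}.
\end{rem}

\section{Multiplicative structure}\label{s:mult}

The map $\chi$ also solves problem B). For partitions $\kappa,\lambda,\mu$ of $n$, define $c^\mu_{\kappa,\lambda}\in\QQ$ by
$$\Theta(p_\kappa)\otimes\Theta(p_\lambda)=\sum_{\mu\vdash n}c^\mu_{\kappa,\lambda}\,\Theta(p_\mu)\,.$$
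We use the scalar product $\langle p_\lambda,p_\mu\rangle=\delta_{\lambda\mu}z_\mu$, where $z_\mu=a(\mu)!\prod_j\mu_j$. The monomial functions $m_\nu$ and the complete functions $h_\nu$ are dual bases for it \cite[Section I.4]{Macdonald}. Put
$$[r]_q=\frac{q^r-1}{q-1}\,,\qquad[\lambda]_q=\prod_{j=1}^{l(\lambda)}[\lambda_j]_q\,,\qquad W_\nu(q)=\prod_{i=1}^{l(\nu)}\prod_{j=1}^{\nu_i}\frac{q^{j-1}}{[j]_q}\,.$$
The next theorem is the formula of \cite[Section 7]{KZ}, with the function $W_\nu$ written as a product.

\begin{tw}\label{tw:mult}
The expression
$$(q-1)^{n+l(\mu)-l(\kappa)-l(\lambda)}\,\frac{[\mu]_q}{z_\mu[\kappa]_q[\lambda]_q}\sum_{\nu\vdash n}\frac{\langle p_\kappa,h_\nu\rangle\langle p_\lambda,h_\nu\rangle\langle p_\mu,m_\nu\rangle}{W_\nu(q)}$$
is a Laurent polynomial in $q$, and its value at $q=1$ is $c^\mu_{\kappa,\lambda}$.
\end{tw}

\begin{proof}
Regard a partition $\nu\vdash n$ as an element of $\ZZ_{\ge0}^n$ by appending zeros. The weights of the coordinates on $Y_\nu$ give
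$$\chi_\nu(\OO)=q^{-n}\prod_{i}\prod_{j=1}^{\nu_i}\frac1{1-q^{-j}}=\frac{W_\nu(q)}{(q-1)^n}\,.$$
A finitely generated graded projective module over a positively graded polynomial ring has a homogeneous basis. So every class $F\in\KTh_\TT(\Hilb{n})$ restricts on $Y_\nu$ to a scalar in $\QQ[q^{\pm1}]$, and this scalar must be $\chi_\nu(F)/\chi_\nu(\OO)$. Restriction is multiplicative, hence
\begin{equation}\label{w:product}
\chi_\nu(F\otimes G)=\frac{(q-1)^n}{W_\nu(q)}\,\chi_\nu(F)\,\chi_\nu(G)\,.
\end{equation}

Choose $g\in\Lambda^n[q^{\pm1}]$ with $\Theta_q(g)=\Theta_q(p_\kappa)\otimes\Theta_q(p_\lambda)$. By Proposition \ref{pro:chi} (1), for any $f$ the series $\chi_\nu(\Theta_q(f))$ is the coefficient of $m_\nu(u)$ in $\widehat f$. The two changes of basis are
$$\widehat{p_\lambda}=\sum_{\nu\vdash n}\frac{\langle p_\lambda,h_\nu\rangle}{(q-1)^{l(\lambda)}[\lambda]_q}\,m_\nu(u)\,,\qquad m_\nu(u)=\sum_{\mu\vdash n}\frac{\langle p_\mu,m_\nu\rangle}{z_\mu}\,(q-1)^{l(\mu)}[\mu]_q\,\widehat{p_\mu}\,.$$
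The first of them and \eqref{w:product} give
$$\widehat g=\frac{(q-1)^{n-l(\kappa)-l(\lambda)}}{[\kappa]_q[\lambda]_q}\sum_{\nu\vdash n}\frac{\langle p_\kappa,h_\nu\rangle\langle p_\lambda,h_\nu\rangle}{W_\nu(q)}\,m_\nu(u)\,.$$
The second then shows that the expression in the theorem is the coefficient of $p_\mu$ in $g$. It is therefore a Laurent polynomial, and Proposition \ref{pro:Theta} identifies its value at $q=1$ with $c^\mu_{\kappa,\lambda}$.
\end{proof}

\end{document}
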